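\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\Prim}{{\operatorname{Prim}}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\OT}{{\mathcal{O}}_2}
\newcommand{\OI}{{\mathcal{O}}_{\infty}}

\title[Weak ideal property: a short proof]{A short proof that the weak
ideal property implies topological dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We simplify the proofs of the basic results of Pasnicu and Phillips
relating projections to topological dimension zero.
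\begin{itemize}
\item
Their theorem that every C*-algebra with the weak ideal property has
topological dimension zero is reduced to one application of compactness,
to a set defined by an arbitrary preimage of a projection.
\item
Their characterizations of topological dimension zero by tensor products
with Kirchberg algebras are proved directly, for algebras which need not
be separable. This includes a short proof of the theorem of Pasnicu and
R{\o}rdam that ${\mathcal{O}}_2 \otimes A$ has real rank zero when $A$
has topological dimension zero.
\end{itemize}
\end{abstract}

\maketitle

Topological dimension zero, due to Brown and Pedersen~\cite{BP09}, asks
for many compact open sets in the primitive ideal space. The weak ideal
property, due to Pasnicu and Phillips~\cite{PP2}, asks for projections
in stabilized subquotients. The first main result of~\cite{PP}
(Theorem~1.8 there, Theorem~2.8 in the journal version) is that the
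second condition implies the first, for all C*-algebras. The obstacle is
that projections in a quotient need not lift. Our aim is to prove this
theorem, in the same generality, in a few lines.

The earlier arguments we know of have two stages. One first shows that a
projection gives a compact open subset of the primitive ideal space of a
subquotient. One then proves an extension result, in order to get back
to the original algebra.
\begin{itemize}
\item
In~\cite{PP}, the first stage is Lemma~1.5, proved by perturbing
projections. The second uses the theory of compact open exhaustions
in Section~3 of~\cite{PP1}.
\item
The closest argument is that of Pasnicu and R{\o}rdam for (iv)
implies~(i) in Proposition~2.11 of~\cite{PR}. It is stated under a
stronger hypothesis, but applies here as well. The first stage uses the
Pedersen ideal. The second lifts the projection partway, by
semiprojectivity of~$\mathbb{C}$, and then applies a lemma on extensions
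of compact ideals.
\item
Brown and Pedersen treat algebras with a composition series whose
stabilized subquotients have the ideal property (Proposition~2.9
of~\cite{BP09}). Their second stage is an extension theorem for locally
compact spaces (Proposition~2.8 there), followed by transfinite
induction.
\end{itemize}

We do not carry out either stage. The observation is that the norm
function of \emph{any} preimage of the projection already gives an open
set~$G$ and a compact set~$L$, in the primitive ideal space of the
original algebra, which differ only where compact open sets are known to
be available. Thus no projection is perturbed or lifted to a projection,
nothing is proved about compact ideals, and there is no extension
theorem and no induction.

Two ideas in the proof are borrowed. Dividing by the ideal belonging to
the union of all compact open subsets of a given open set comes
from~\cite{PR} and~\cite{PP}. Recognizing a compact open set from an
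equation $G \cup V = L \cup V$ is the last step in the proof of
Proposition~2.8 of~\cite{BP09}. We also note that a pair of sets like
ours, formed from $a^2 - a$ rather than~$a$, serves a different purpose
in Lemma~3.8 of~\cite{PP}.

The whole proof is in Section~\ref{Sec_TDZ}. The other two sections are
not needed for it. They recover the lists of equivalent conditions which
accompany the theorem in~\cite{PP} (Theorems 1.9 and~1.10). Those lists
are obtained there for separable algebras, using Corollary~4.3
of~\cite{PR}. We use neither that result nor separability.
Section~\ref{Sec_PI} produces projections in purely infinite algebras, by
a small change in an argument from~\cite{PR}. In Section~\ref{Sec_TP},
an explicit formula for an invertible perturbation replaces the
projection lifting theory of~\cite{PR} in the case of $\OT \otimes A$.

We claim no priority for the statements in those two sections. The
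equivalence in Corollary~\ref{C_PI} is among the results of Pasnicu and
Rouzbehani~\cite{PRz}, who also characterize topological dimension zero
by a condition called residual~(IC). (We know that paper only from its
abstract, so the comparison above does not cover its proofs.) Ng, Thiel,
and Vilalta have removed separability from a related characterization in
terms of the Cuntz semigroup (Proposition~2.1 of~\cite{NTV}).

Throughout, ``ideal'' means closed two sided ideal, and $K$ is the
algebra of compact operators on~$\ell^2$. Compact sets need not be closed
or Hausdorff. We write $B^{\sim}$ for $B$ with a new identity adjoined.
Results in \cite{BP09}, \cite{PP}, and~\cite{PR} are numbered as in the
preprints.

\begin{dfn}[Remark 2.7(vi) of~\cite{BP09}]
A C*-algebra $A$ has \emph{topological dimension zero} if each open
subset of $\Prim (A)$ is a union of compact open sets.
\end{dfn}

\begin{dfn}[Definition~8.1 of~\cite{PP2}]
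A C*-algebra $A$ has the \emph{weak ideal property} if there is a nonzero
projection in $J / I$ for each pair of ideals $I \subsetneqq J$ of
$K \otimes A$.
\end{dfn}

The \emph{ideal property} requires each ideal of $A$ to be generated by
the projections it contains. It implies the weak ideal property, because
the ideals of $K \otimes A$ are the algebras $K \otimes I$ for ideals
$I \subset A$.

\section{Topological dimension zero}\label{Sec_TDZ}

This section contains the proof of the main theorem. Apart from the
homeomorphism $\Prim (K \otimes A) \cong \Prim (A)$, we need two textbook
facts, valid for every C*-algebra~$B$. First,
\[
U \longmapsto I (U)
 = \big\{ a \in B \colon
   {\mbox{$a \in P$ for all $P \in \Prim (B) \setminus U$}} \big\}
\]
is an order isomorphism from the open subsets of $\Prim (B)$ to the
ideals of~$B$ (Sections 3.1 and~3.2 of~\cite{Dx}). Second, for $a \in B$
and $t > 0$,
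\begin{equation}\label{Eq_Norm}
\{ P \colon \| a + P \| > t \} \ {\mbox{is open}}
\quad {\mbox{and}} \quad
\{ P \colon \| a + P \| \geq t \} \ {\mbox{is compact}}
\end{equation}
in $\Prim (B)$ (Propositions 3.3.2 and~3.3.7 of~\cite{Dx}).

\begin{thm}[Theorem~1.8 of~\cite{PP}]\label{T_Main}
Every C*-algebra with the weak ideal property has topological dimension
zero.
\end{thm}

\begin{proof}
Let $A$ have the weak ideal property, let $U \subset \Prim (K \otimes A)$
be open, and let $W$ be the union of the compact open subsets of~$U$. We
must show that $W = U$. For this, it suffices to show that every
projection $p \in I (U) / I (W)$ is zero.

Let $a \in I (U)$ be any preimage of~$p$, and set
\[
G = \big\{ P \colon \| a + P \| > \tfrac{1}{2} \big\}
\qquad {\mbox{and}} \qquad
L = \big\{ P \colon \| a + P \| \geq \tfrac{1}{2} \big\}.
\]
Then $G$ is open, $L$ is compact, and $G \subset L \subset U$. For
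$P \notin W$, the element $a + P$ is a projection, so its norm is $0$
or~$1$. Hence $L \subset G \cup W$. By compactness, $L \subset G \cup V$
for some finite union $V$ of compact open subsets of~$U$. Now
\[
G \cup V = L \cup V.
\]
The left side is open and the right side is compact, so this set is
contained in~$W$. Thus for $P \notin W$ we have $P \notin L$, and the
projection $a + P$ is zero. So $a \in I (W)$, that is, $p = 0$.
\end{proof}

No difficulty is concealed in~(\ref{Eq_Norm}). The first set there
consists of the primitive ideals not containing $(| a | - t)_+$. Suppose
the second is covered by an increasing net of open sets $U_{\ld}$, with
union~$U$. The norm of an element is attained in an irreducible
representation, so $\| a + I (U) \| < t$. Since
$\bigcup_{\ld} I (U_{\ld})$ is dense in $I (U)$, we get
$\| a + I (U_{\ld}) \| < t$ for some~$\ld$, and this $U_{\ld}$ contains
the set.

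\section{Projections in purely infinite C*-algebras}\label{Sec_PI}

Here we prove a strong converse to Theorem~\ref{T_Main} for purely
infinite algebras.

For positive matrices $b$ and $c$ over~$B$, write $b \precsim c$ if $b$
is a limit of elements $x^* c x$, with $x$ a rectangular matrix over~$B$.
In this case, for each $\eta > 0$ there is $x$ with
$x^* c x = (b - \eta)_+$, by Lemma~2.2 of~\cite{KR2}. The algebra $B$ is
\emph{purely infinite} (Definition~4.1 of~\cite{KR}) if it has no
characters and $b \precsim c$ for all $b, c \in B_+$ with
$b \in \ov{B c B}$. Then $b \oplus b \precsim b$ for all $b \in B_+$, by
Theorem~4.16 of~\cite{KR}.

\begin{lem}\label{L_Two}
Let $B$ be a purely infinite C*-algebra, and let $b, c \in B_+$ satisfy
$b \in \ov{B c B}$. Let $f \colon [0, \infty) \to [0, \infty)$ be
continuous and vanish near~$0$. Then there are
$z_1, z_2 \in \ov{c B b}$ such that $z_1^* z_1 = z_2^* z_2 = f (b)$ and
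$z_1^* z_2 = 0$.
\end{lem}

\begin{proof}
Choose $\eta > 0$ such that $f = 0$ on $[0, 2 \eta]$. Write
$f (t) = g (t)^2 (t - \eta)_+$, with $g \geq 0$ continuous and zero on
$[0, 2 \eta]$. Since $b \oplus b \precsim b \precsim c$, there is a row
$x = (x_1, x_2)$ with $x^* c x = (b - \eta)_+ \oplus (b - \eta)_+$. Take
$z_j = c^{1/2} x_j g (b)$.
\end{proof}

The next proof follows that of Proposition~2.7 of~\cite{PR}, and like it
uses the scaling element construction of Blackadar and Cuntz~\cite{BC}.
The change is that we get the element $b$ from compactness instead of
separability.

\begin{prp}\label{P_Proj}
Let $B$ be a purely infinite C*-algebra with topological dimension zero,
let $h \in B_+$, and let $\ep > 0$. Then there is a projection
$q \in \ov{h B h}$ such that $(h - \ep)_+ \in \ov{B q B}$.
\end{prp}

\begin{proof}
By~(\ref{Eq_Norm}) and the hypothesis, there is a compact open set $V$
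with
\[
\{ P \colon \| h + P \| \geq \ep \}
 \subset V
 \subset \{ P \colon h \notin P \}.
\]
Set $J = I (V)$. The first inclusion gives $(h - \ep)_+ \in J$.

An irreducible representation with kernel $P \in V$ is nondegenerate
on~$J$ and nonzero on~$h$, so $h x h \notin P$ for some $x \in J_+$. Thus
the open sets $\{ P \colon \| h x h + P \| > 2 \}$, for $x \in J_+$,
cover~$V$. They increase with~$x$, so one of them contains~$V$. For
this~$x$, set $b = h x h$ and $c = (b - 2)_+$. Both are in
$J \cap \ov{h B h}$, and $c$ generates $J$ because it lies in no
$P \in V$.

Let $f \colon [0, \infty) \to [0, 1]$ be continuous, equal to $0$ on
$[0, 1]$, and equal to $1$ on $[2, \infty)$. Let
$z_1, z_2 \in \ov{c B b} \subset \ov{h B h}$ be as in Lemma~\ref{L_Two}.
Since $f (b) c = c$, we have $(1 - f (b))^{1/2} z_j = 0$. Therefore the
element $v = z_1 + (1 - f (b))^{1/2}$ of $B^{\sim}$ satisfies
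\[
v^* v = 1,
\qquad
v^* z_2 = 0,
\qquad {\mbox{and}} \qquad
v - 1 \in \ov{h B h}.
\]
So $q = 1 - v v^*$ is a projection in $\ov{h B h}$, and
$z_2^* q z_2 = f (b)$. The ideal generated by $q$ then contains
$c = f (b) c$, and hence contains~$J$.
\end{proof}

\begin{cor}[\cite{PP}, \cite{PRz}]\label{C_PI}
For a purely infinite C*-algebra, each of topological dimension zero, the
ideal property, and the weak ideal property implies the other two.
\end{cor}

\begin{proof}
By Theorem~\ref{T_Main}, we need only deduce the ideal property from
topological dimension zero. Let $I$ be an ideal and let $h \in I_+$. By
Proposition~\ref{P_Proj}, the ideal generated by the projections in $I$
contains $(h - \ep)_+$ for all $\ep > 0$. So it contains~$h$.
\end{proof}

\section{Real rank zero and tensor products}\label{Sec_TP}

We finish with the characterizations by tensor products. A C*-algebra
$B$ has \emph{real rank zero} if each selfadjoint element of $B^{\sim}$
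is a limit of invertible selfadjoint elements. This implies the ideal
property, by Theorem~2.6 of~\cite{BP}. By a \emph{Kirchberg algebra} we
mean a nonzero C*-algebra which is purely infinite, simple, separable,
and nuclear, and by a \emph{symmetry} a selfadjoint unitary.

We use the following known facts, in which $A$ is any C*-algebra and $D$
is any Kirchberg algebra.
\begin{enumerate}
\item[(a)]
The map $I \mapsto D \otimes I$ is an isomorphism from the ideal lattice
of $A$ to that of $D \otimes A$, and
$(D \otimes J) / (D \otimes I) \cong D \otimes (J / I)$ for ideals
$I \subset J$. (See~\cite{Bl} and the proof of Lemma~3.4 of~\cite{PR}.)
Topological dimension zero depends only on the ideal lattice, so $A$ has
it if and only if $D \otimes A$ does.
\item[(b)]
The algebra $D \otimes A$ is purely infinite. (Combine Proposition~4.5
of~\cite{KR} and Theorem~3.15 of~\cite{KP}.)
\item[(c)]
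Any two symmetries in $M_2 (\OT) \setminus \{ 1, -1 \}$ are joined by a
continuous path of symmetries. (By~\cite{Cu}, all nonzero projections in
this algebra are equivalent, and its unitary group is connected.)
\item[(d)]
$\OT \cong \bigotimes_{n = 1}^{\infty} \OT$. (Apply Theorem~3.8
of~\cite{KP} to the right hand side.)
\end{enumerate}

In the next lemma, $(\OT \otimes B)^{\sim}$ is regarded as a unital
subalgebra of $\OT \otimes B^{\sim}$. The idea is to split off a
projection which is large enough to hold a copy of the part of $a$ with
spectrum near zero, and then to use~(c) to open a gap in the spectrum.

\begin{lem}\label{L_Gap}
Let $B$ be a purely infinite C*-algebra with topological dimension zero,
and let $a \in B^{\sim}$ be selfadjoint. Then $1 \otimes a$ is a limit of
invertible selfadjoint elements of $(\OT \otimes B)^{\sim}$.
\end{lem}

\begin{proof}
We may assume that the scalar part $\ld$ of $a$ is nonzero. Let
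$0 < \dt < | \ld | / 3$. We find an invertible selfadjoint element within
$11 \dt$ of $1 \otimes a$.

The element $h = (3 \dt - | a |)_+$ is in~$B$. Proposition~\ref{P_Proj}
gives a projection $q \in \ov{h B h}$ such that $J = \ov{B q B}$ contains
$(h - \dt)_+ = (2 \dt - | a |)_+$. Since
$q \leq \chi_{(- 3 \dt, 3 \dt)} (a)$ in $(B^{\sim})^{**}$, we have
$\| a q \| \leq 3 \dt$. Set
\[
b = (1 - q) a (1 - q) + \dt q.
\]
Then $b q = q b = \dt q$. Also, $a - b = q a + (1 - q) a q - \dt q$ is in
$J$ and has norm at most~$7 \dt$. In particular,
$(2 \dt - | b |)_+ \in J$. Apply Lemma~\ref{L_Two} to this element
and~$q$, with $f (t) = (t - \dt)_+$, getting $z \in q B$ such that
$z^* z = (\dt - | b |)_+$.

Let $z = w_2 | z |$ be the polar decomposition in $(B^{\sim})^{**}$, and
set $w_1 = w_2^* w_2 = \chi_{(- \dt, \dt)} (b)$. Then $q w_1 = 0$ and
$q w_2 = w_2$, so $w_1^* w_2 = 0$. Extending functions by zero, we
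therefore get a homomorphism
\[
\ph \colon C_0 \big( (- \dt, \dt), \, M_2 \big) \to B,
\qquad
\ph (F) = \sum_{j, k = 1}^{2} w_j F_{j, k} (b) w_k^*.
\]
Its range is in $B$ because $F_{j, k} (b) \in \ov{| z | B | z |}$, while
$w_1 | z | = | z |$ and $w_2 | z | = z$ are in~$B$. Let
\[
\Phi = \id_{\OT} \otimes \ph \colon
  C_0 \big( (- \dt, \dt), \, M_2 (\OT) \big) \to \OT \otimes B.
\]

Fix a symmetry $s \in \OT \setminus \{ 1, -1 \}$, and define
\[
c = 1 \otimes b (1 - q) + \dt s \otimes q
\qquad {\mbox{and}} \qquad
C (t) = \diag (t, \, \dt s) \in M_2 (\OT)
\]
for $t \in [- \dt, \dt]$. Then $c$ is selfadjoint,
$c^2 = 1 \otimes b^2$, and $c - 1 \otimes b = \dt (s - 1) \otimes q$ has
norm~$2 \dt$. Since $c (1 \otimes w_1) = 1 \otimes w_1 b$ and
$c (1 \otimes w_2) = \dt s \otimes w_2$, for all $F$ in the domain of
$\Phi$ we have
\begin{equation}\label{Eq_Mult}
c \Phi (F) = \Phi (C F)
\qquad {\mbox{and}} \qquad
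\Phi (F) c = \Phi (F C).
\end{equation}

By~(c), there is a continuous path of symmetries
$S \colon [- \dt, \dt] \to M_2 (\OT)$ with
$S (\pm \dt) = \diag (\pm 1, s)$. The function $R = \dt S - C$ vanishes
at $\pm \dt$ and has norm at most~$2 \dt$. So $y = c + \Phi (R)$ is a
selfadjoint element of $(\OT \otimes B)^{\sim}$ with
$\| y - 1 \otimes a \| \leq 11 \dt$. We have
\[
(C R + R C + R^2) (t)
 = \dt^2 S (t)^2 - C (t)^2
 = \diag (\dt^2 - t^2, \, 0).
\]
Therefore, by~(\ref{Eq_Mult}),
\[
y^2
 = c^2 + \Phi (C R + R C + R^2)
 = 1 \otimes \big[ b^2 + (\dt^2 - b^2)_+ \big]
 \geq \dt^2.
\]
Thus $y$ is invertible.
\end{proof}

\begin{thm}\label{T_Char}
Let $A$ be any C*-algebra and let $D$ be a Kirchberg algebra. The
following conditions are equivalent.
\begin{enumerate}
\item\label{T_Char_tdz}
$A$ has topological dimension zero.
\item\label{T_Char_ip}
$D \otimes A$ has the ideal property.
\item\label{T_Char_wip}
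$D \otimes A$ has the weak ideal property.
\item\label{T_Char_her}
For each nonzero hereditary subalgebra $H$ of a quotient of~$A$, there is
a nonzero projection in $D \otimes H$.
\item\label{T_Char_rr}
$\OT \otimes A$ has real rank zero.
\end{enumerate}
\end{thm}

Condition~(\ref{T_Char_tdz}) does not involve~$D$, so each of
(\ref{T_Char_ip}), (\ref{T_Char_wip}), and~(\ref{T_Char_her}) holds for
one Kirchberg algebra exactly when it holds for all of them. Together
with the choices $D = \OT$, $D = \OI$, and $D = K \otimes \OT$, this
accounts for all eleven conditions in Theorem~1.10 of~\cite{PP}. Adding
Corollary~\ref{C_PI} gives Theorem~1.9 of~\cite{PP}.

\begin{proof}[Proof of Theorem~\ref{T_Char}]
That (\ref{T_Char_tdz}) implies~(\ref{T_Char_ip}) follows from (a), (b),
and Corollary~\ref{C_PI}. We have already seen that (\ref{T_Char_ip})
implies~(\ref{T_Char_wip}). That (\ref{T_Char_wip})
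implies~(\ref{T_Char_tdz}) follows from Theorem~\ref{T_Main} and~(a).

Assume~(\ref{T_Char_tdz}), and let $H \subset A / I$ be a nonzero
hereditary subalgebra. A base of compact open sets for $\Prim (A)$
restricts to one for the closed subset $\Prim (A / I)$. By (a) and~(b),
Proposition~\ref{P_Proj} therefore applies to $B = D \otimes (A / I)$.
Take $h = d \otimes h_0$, with $d \in D_+$ and $h_0 \in H_+$ nonzero, and
take $\ep < \| h \|$. We get a nonzero projection in
$\ov{h B h} \subset D \otimes H$, which proves~(\ref{T_Char_her}).

Assume~(\ref{T_Char_her}). By~(a), every nonzero subquotient of
$K \otimes D \otimes A$ has the form $K \otimes D \otimes (J / I)$ for
ideals $I \subsetneqq J$ of~$A$. Taking $H = J / I$
proves~(\ref{T_Char_wip}).

Condition~(\ref{T_Char_rr}) implies~(\ref{T_Char_ip}) for $D = \OT$, and
hence implies~(\ref{T_Char_tdz}).

Finally, assume~(\ref{T_Char_tdz}). Set $B_1 = \OT \otimes A$ and
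$B_{n + 1} = \OT \otimes B_n$, and embed $B_n$ in $B_{n + 1}$ by
$b \mapsto 1 \otimes b$. By~(d), the direct limit $B$ is isomorphic to
$\OT \otimes A$. By (a) and~(b), Lemma~\ref{L_Gap} applies to each~$B_n$.
So every selfadjoint element of $B_n^{\sim}$ is a limit of invertible
selfadjoint elements of $B_{n + 1}^{\sim}$. Since
$\bigcup_{n} B_n^{\sim}$ is dense in~$B^{\sim}$, we
get~(\ref{T_Char_rr}).
\end{proof}

\end{document}
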